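\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GF}{\mathrm{GF}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[$(t,s)$-sequences]{A twisted product construction for $(t,s)$-sequences in composite bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct product gives a $(0,s)$-sequence in base $b$ whenever $s$ is at most the least exact prime power divisor of $b$. We show that this analogue of MacNeish's bound can be exceeded by any amount. For each $s$ there is an $M$ such that a $(0,s)$-sequence exists in every base divisible by the $M$th power of a prime, for instance in base $2\cdot 3^M$. Moreover, a $(1,s)$-sequence exists in every sufficiently large base. The method adapts the use by Dukes and Ling of a construction of Rees: an array in a small base is reorganized to have a convenient index, and a twisted product then lowers that index to one. The new ingredient is a signed solution which is periodic, so that one base serves at every depth.
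\end{abstract}

\maketitle

\section{Introduction}

An \emph{elementary interval} in base $b\ge 2$ is a subset of $[0,1)^s$ of the form $\prod_i [c_ib^{-d_i},(c_i+1)b^{-d_i})$, where the $c_i$ and $d_i$ are nonnegative integers. A \emph{$(t,m,s)$-net} is a multiset of $b^m$ points having exactly $b^t$ points in each elementary interval of volume $b^{t-m}$.

A sequence $x_0,x_1,\dots$ in $[0,1)^s$ is a \emph{$(t,s)$-sequence} if the points $x_n$ with $jb^m\le n<(j+1)b^m$ form a $(t,m,s)$-net for all $m\ge t$ and $j\ge 0$. These notions, due to Niederreiter \cite{Nie87}, are basic to quasi-Monte Carlo integration. The least $t$ for which a $(t,s)$-sequence in base $b$ exists is denoted $t_b(s)$.

A $(0,s)$-sequence in base $b$ yields $s-1$ mutually orthogonal latin squares of order $b$, and so $s\le b$. Equality is attained when $b$ is a prime \cite{Faure} or a prime power \cite{Nie87}. Sequences in two bases can also be multiplied digit by digit. This leads to the standard existence result in a general base; see \cite[Chapter 4]{Nie92}.

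\begin{thm}[Niederreiter]\label{classical}
Let $q_1,\dots,q_n$ be the exact prime power divisors of $b$. Then a $(0,s)$-sequence in base $b$ exists for $s\le\min_i q_i$.
\end{thm}

For latin squares, the corresponding bound of MacNeish has long been known to be far from the truth \cite{BSP,CES}. For sequences, as far as we know, it has remained open whether Theorem~\ref{classical} can be exceeded in even one base, and in particular whether there is a $(0,3)$-sequence in any base $b\equiv 2\pmod 4$. The usual `digital' constructions over rings \cite{LNS} cannot do this, since they split into their Sylow components. For $b\equiv 2\pmod 4$ they give $t\ge t_2(s)$, which grows linearly with $s$ \cite{NX}. General existence theorems for designs, such as \cite{Keevash}, require the alphabet to be large in terms of the strength, whereas a sequence needs every strength over one alphabet.

Our main result, Theorem~\ref{main}, settles this question. For fixed $s$, we obtain $t_b(s)=0$ for all $b$ divisible by a high power of a prime, and $t_b(s)\le 1$ for all large $b$. The plan is taken from the three-factor product of Dukes and Ling \cite{DL} for latin squares: reorganize a coarse structure until it has the size required by Rees's product \cite{Rees}, and then let that product resolve it.

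\section{Ordered Arrays and Resolvability}

We work with digits instead of points. Fix an integer $k\ge 2$, and write $|d|=d_1+\dots+d_k$ for $d\in\Z^k$.

An \emph{array} of \emph{depth} $m$ in base $b$ is a finite list of rows, each consisting of $k$ strings of $m$ digits from an alphabet of size $b$. A \emph{shape} is a nonnegative $d\in\Z^k$ with $|d|=m$. A \emph{box} of shape $d$ is the set of rows in which, for each $i$, the first $d_i$ digits of the $i$th string take prescribed values. The array has \emph{index} $\lambda$ if each box has exactly $\lambda$ rows. These are the ordered orthogonal arrays of \cite{Lawrence,MS}. In the \emph{direct product} of two arrays of equal depth, rows are paired in all ways, digit by digit. Bases multiply, and so do indices.

Let $R$ be a finite commutative ring, and let $a_1,\dots,a_k\in R$ have differences which are units. Give $G\in R[y]$ the row whose $i$th string lists the first $m$ coefficients of $G$ in powers of $y-a_i$. By the Chinese remainder theorem, a box of shape $d$ prescribes exactly the class of $G$ modulo the monic polynomial $\prod_i(y-a_i)^{d_i}$. So the polynomials of degree less than $m$ form an array of index one. Taking $R$ to be a product of fields, we get index one, at every depth, in each base whose exact prime power divisors are all at least $k$.

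\begin{lem}\label{limit}
Let $k=s+1$. If there are arrays of index $b^t$ in base $b$ of arbitrarily large depth, then there is a $(t,s)$-sequence in base $b$.
\end{lem}

\begin{proof}
Sort the rows of such an array of depth $m$ by their last string, and then delete that string. For $t\le j\le m+t$, an aligned segment of $b^j$ rows consists of those whose last string had a given prefix of length $m+t-j$. Within it, each choice of prefixes of total length $j-t$ therefore occurs $b^t$ times. A diagonal argument on $m$ gives infinitely many rows of $s$ infinite strings, with this property for every aligned segment.

Now apply an independent random permutation of the alphabet $\{0,\dots,b-1\}$ at each digit position. The property is preserved, and almost surely none of the countably many strings is eventually equal to $b-1$. Read the strings as expansions in base $b$.
\end{proof}

Let us say that an array of index $\lambda$ is \emph{$N$-resolvable} if, for each $\tau\in(\Z/N)^k$, there is a colouring $c_\tau$ of the rows with $\lambda$ colours, such that each box of shape $d\equiv\tau\pmod N$ receives every colour once under $c_\tau$. If one colouring served for all shapes, its classes would have index one. The following product merges the different colourings. As in Rees's construction \cite{Rees}, the rows in a box are separated by twisting a second factor. Twisting by independent linear conditions is the `block spreading' of Wilson \cite{Wilson74} and Blanchard \cite{Blanchard}. What matters here is that the second factor does not depend on the depth.

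\begin{cons}\label{product}
Let $q>kN$ be a prime power. Suppose there is an $N$-resolvable array of index $q$ and depth $m$ in base $a$. Then there is an array of index one and depth $m$ in base $aq^{N^k}$.
\end{cons}

\begin{proof}
Take the colours to be the elements of $\GF(q)$. Let
$$R=\GF(q)[T_1,\dots,T_k]/(T_1^N-1,\dots,T_k^N-1),$$
and let $\ct:R\to\GF(q)$ give the coefficient of $1$ in the basis of monomials $T^\tau$. Since $q>kN$, there are nonzero $\xi_1,\dots,\xi_k\in\GF(q)$ with distinct $N$th powers. Put $a_i=\xi_iT_i$. For $i\ne j$, the element $a_i-a_j$ divides $\xi_i^N-\xi_j^N$, and hence is a unit.

For a row $w$ of the given array, put $o(w)=\sum_\tau c_\tau(w)T^{-\tau}$. The new rows are the pairs $(w,G)$ with
$$G\in R[y],\qquad \deg\big(G-o(w)y^m\big)<m,\qquad \ct(G(0))=0.$$
The digits of $(w,G)$ are those of $w$ paired with those of $G$.

A box of shape $d$ confines $w$ to a box of the given array. It also forces
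$$G=G_0+o(w)\prod_i(y-a_i)^{d_i},$$
where $G_0$ has degree less than $m$ and depends only on the box. The remaining condition reads
$$\ct(G_0(0))+(-1)^m\xi_1^{d_1}\cdots\xi_k^{d_k}\,c_{d\bmod N}(w)=0.$$
This prescribes the colour of $w$, so exactly one row satisfies it.
\end{proof}

We need input arrays of prime power index, with $N$ independent of $m$. They will come from the following signed object. A \emph{template} in base $a$ consists of positive integers $N$ and $\kappa$, a finite set $X$, a function $g:X\to\Z$, and a partition $\cP_\tau$ of $X$ for each $\tau\in(\Z/N)^k$ with coordinate sum zero, such that:
\begin{enumerate}
\item[(T1)] every part of $\cP_\tau$ has $\kappa$ elements, and $g$ sums to $1$ over it;
\item[(T2)] for each positive multiple $m$ of $N$, there is an array of depth $m$ in base $a$, with a map $\beta$ from its rows to $X$, such that $\beta$ takes each box of shape $d$ bijectively onto a part of $\cP_{d\bmod N}$.
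\end{enumerate}
We may replace $N$ by any multiple. Templates in bases $a$ and $a'$ give one in base $aa'$, by taking products of the sets, functions, partitions and arrays.

The next step is our version of the reorganization of classes in \cite{DL}. Adding a uniform solution to a signed one is also the classical route to designs of large index \cite{GJ,Wilson73}.

\begin{lem}\label{reorganize}
Given a template in base $a$, let $\lambda\ge\kappa^2\max|g|$ and let $m$ be a positive multiple of $N$. Then there is an $N$-resolvable array of index $\lambda$ and depth $m$ in base $a$.
\end{lem}

\begin{proof}
Write $\lambda=\kappa\mu+\alpha$ with $0\le\alpha<\kappa$. Then $g'=\mu+\alpha g$ is nonnegative, and it sums to $\lambda$ over each part. Replace each row $w$ of the array in (T2) by $g'(\beta(w))$ numbered copies. For each part $Y$ of $\cP_\tau$, colour the $\lambda$ pairs $(\xi,i)$ with $\xi\in Y$ and $1\le i\le g'(\xi)$ with distinct colours. Let $c_\tau$ give the $i$th copy of $w$ the colour of $(\beta(w),i)$. Residues $\tau$ with nonzero sum belong to no shape and can be treated arbitrarily.
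\end{proof}

\section{Lattices and Signed Tilings}

We now construct templates. Boxes of all depths will be cosets of one family of lattices in a locally compact group, and we seek a single integer-valued function which tiles with each of them. The use of local expansions of rational functions as digits is standard \cite{Nie92,NX}. The Fourier approach to simultaneous tiling is as in \cite{Kol}.

Fix a prime $\ell$ and a field $F=\GF(Q)$ with $Q=\ell^r\ge 4k^2$. Choose distinct $z_1,\dots,z_k\in F$, and let $\Sigma$ consist of the other points of $F\cup\{\infty\}$. For $e\in\Z^k$ put $\pi^e=\prod_i(x-z_i)^{e_i}$. The $i$th unit vector is denoted $\epsilon_i$, and vectors are compared coordinatewise.

\begin{lem}\label{weil}
If $\delta\in\Z^k\setminus(Q-1)\Z^k$, then $\pi^\delta(\sigma)\ne1$ for some finite $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
Reduce the exponents to $\{0,\dots,Q-2\}$. We obtain a monic polynomial $f$ with at most $k$ distinct roots which is not a $(Q-1)$th power. For a multiplicative character $\vartheta$ of order $Q-1$, Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_{z\in F}\vartheta(f(z))|\le(k-1)\sqrt Q$. If the lemma failed, the left side would be at least $Q-2k$, which is larger.
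\end{proof}

Let $A$ be the ring of functions in $F(x)$ with poles only in $\Sigma$, and $\cA$ the ring of those with poles only in $F\cup\{\infty\}$. Fix a basis of $F$ over $\GF(\ell)$. A Laurent series $f$ in $x-z_i$ then becomes a string of digits in $\GF(\ell)$, with the coefficient of $(x-z_i)^n$ in positions $rn,\dots,rn+r-1$. Let $\nu_i(f)$ be the position of the first nonzero digit. For $D\in\Z^k$, define
$$L_D=\{f\in\cA:\nu_i(f)\ge D_i\text{ for all }i\}.$$
Thus $L_{re}=\pi^eA$, and $L_{D+\epsilon_i}$ has index $\ell$ in $L_D$. If $\delta\in(Q-1)\Z^k$, then $\pi^\delta$ has leading coefficient $1$ at every $z_i$, so
\begin{equation}\label{shift}
\pi^\delta L_D=L_{D+r\delta}.
\end{equation}

Put $t_\sigma=x-\sigma$ for finite $\sigma$ and $t_\infty=1/x$. We embed $F(x)$ diagonally in
$$K=\prod_{\sigma\in\Sigma}F((t_\sigma)),\qquad\text{and put}\qquad B_n=\prod_{\sigma\in\Sigma}t_\sigma^nF[[t_\sigma]].$$
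For $f\in B_0$, let $f(\sigma)$ be its constant term at $\sigma$. By partial fractions,
\begin{equation}\label{pf}
K=A\oplus\{f\in B_0:f(\infty)=0\}.
\end{equation}
Normalize Haar measure so that the second summand has measure one. Then $L_D$ is a discrete subgroup of covolume $\ell^{|D|}$. For $P$ a power of $Q$, define the group
$$G_P=\{\pi^{P\delta}:\delta\in(Q-1)\Z^k,\ |\delta|=0\}\subseteq 1+B_P.$$

Fix a nontrivial additive character $\psi$ of $F$. The group $K$ is its own dual, with $\omega\in K$ corresponding to
$$\chi_\omega(f)=\psi\Big(\sum_{\sigma\in\Sigma}\Res_\sigma(\omega f\,dx)\Big).$$
The residue theorem and \eqref{pf} give $A^\perp=A$. Hence $L_{re}^\perp=\pi^{-e}A$, and every $L_D^\perp$ lies in $\cA$.

Call a nonzero $\omega\in\cA$ a \emph{word}. For $f\in\cA$, we have $\chi_\omega(f)=\prod_i\psi(-\Res_{z_i}(\omega f\,dx))$. Let $D_i(\omega)$ be the least $n$ such that the $i$th factor is trivial on all Laurent series with $\nu_i\ge n$. By the Chinese remainder theorem, $\omega\in L_D^\perp$ if and only if $D\ge D(\omega)$. We call $D(\omega)$ the \emph{profile} of $\omega$, and $|D(\omega)|$ its \emph{weight}. By \eqref{shift}, multiplication by $G_P$ preserves weights.

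Write $\omega=\pi^{-e}h$, where $h\in A$ and $h(z_i)\ne0$ for all $i$. Let $z(\omega)$ be the total degree of the zeros of $\omega$ outside $F\cup\{\infty\}$. Then
\begin{equation}\label{degree}
r(e_i-1)<D_i(\omega)\le re_i,\qquad |e|=z(\omega)+\sum_{\sigma\in\Sigma}\ord_\sigma(\omega).
\end{equation}

The next lemma isolates one $G_P$-orbit of words from all other words of equal or smaller weight.

\begin{lem}\label{isolate}
Let $\omega$ be a word with profile $D$. Let $P$ be a power of $Q$ exceeding both $z(\omega)$ and $k(k+Q^2)$. Then there is a compact open subgroup $S$ with $K=S\oplus L_D$, such that the words of weight at most $|D|$ in $\omega+S^\perp$ are exactly those of $G_P\,\omega$.
\end{lem}

\begin{proof}
Write $\omega=\pi^{-e}h$ as above and put $u=x^P$. Note that $u-z=(x-z)^P$ for $z\in F$. Define $A'$, $K'$ and $B'$ in the same way as $A$, $K$ and $B_0$, but with $u$ in place of $x$. Then $1,x,\dots,x^{P-1}$ is a basis of $A$ over $A'$ and of $K$ over $K'$.

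Let $C:K\to K'$ give the coefficient of $x^{P-1}$; this is an iterated Cartier operator. It sends $\sum f_n(x-z)^n$ to $\sum f_{Pn+P-1}(u-z)^n$, and acts likewise on expansions in powers of $x$ at $\infty$. So it preserves residues, and for $v\in K$ we have
\begin{equation}\label{cartier}
\chi_\omega(\pi^ev)=\psi\big(\rho(\varphi(v))\big),\qquad\text{where }\varphi(v)=C(hv).
\end{equation}
Here $\rho$ is the sum of residues over $\Sigma$, taken with respect to the variable $u$.

The $A'$-linear map $\varphi:A\to A'$ is onto. Otherwise some irreducible polynomial $p(u)$, not a unit of $A'$, divides all of $\varphi(1),\dots,\varphi(x^{P-1})$. These are the coordinates of $h$, so $p(u)=p(x)^P$ divides $h$. This contradicts $h(z_i)\ne0$ or $z(\omega)<P$.

\smallskip
\emph{Step 1: a basis.} Let $J$ consist of the indices $1,\dots,k$ and the pairs $(\sigma,c)$ with $\sigma\in\Sigma\setminus\{\infty\}$ and $c\in F\setminus\{0,1\}$. Its size $\eta$ satisfies $k\eta<P$. Put $\alpha_i=1$ and $\alpha_{(\sigma,c)}=1/(u-\sigma)$. We claim that $A$ has an $A'$-basis $(v_j)$, with index set containing $J$, such that:
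\begin{enumerate}
\item[(a)] $\varphi(v_j)=\alpha_j$ for $j\in J$, and $\varphi(v_j)=0$ otherwise;
\item[(b)] for $j\in J$, the function $v_j$ vanishes to order at least $P-\eta$ at every $z_i$;
\item[(c)] $v_i$ vanishes to order exactly $P-1$ at $z_i$, for $1\le i\le k$.
\end{enumerate}

Indeed, $\varphi$ induces a functional $\varphi_i$ on $A/(u-z_i)A=F[x]/(x-z_i)^P$, and $\varphi_i((x-z_i)^{P-1})=h(z_i)\ne0$. In this quotient, the multiples of $(x-z_i)^{P-\eta}$ have a basis $(v_{j,i})_{j\in J}$ with $v_{i,i}=(x-z_i)^{P-1}/h(z_i)$. After adding multiples of $v_{i,i}$ to the other members, we have $\varphi_i(v_{j,i})=\alpha_j(z_i)$ for all $j\in J$.

Choose $v_1\in A$ reducing to $v_{1,i}$ for every $i$. Since $\varphi$ is onto, we can adjust $v_1$ by a multiple of $\prod_i(u-z_i)$ so that $\varphi(v_1)=1$. Then $A=A'v_1\oplus\ker\varphi$, and $\ker\varphi$ is free of rank $P-1$. For each $i$, the $\eta-1<P-1$ vectors $v_{j,i}-\alpha_j(z_i)v_{1,i}$, $j\in J\setminus\{1\}$, are independent in $\ker\varphi_i$. Extend them to a basis of determinant one, relative to a fixed basis of $\ker\varphi$. The reduction map $\mathrm{SL}_{P-1}(A')\to\prod_i\mathrm{SL}_{P-1}(F)$ is onto, because elementary matrices lift. So these bases lift to a basis $(w_j)$ of $\ker\varphi$. Put $v_j=w_j+\alpha_jv_1$ for $j\in J\setminus\{1\}$, and $v_j=w_j$ for $j\notin J$. This proves the claim.

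\smallskip
\emph{Step 2: the subgroup $S$.} For $c\in F$, let $y_i(c)=\pi^ecv_i/(u-z_i)$. When $c\ne0$, it has order $e_i-1$ at $z_i$, and order at least $e_l+P-\eta$ at $z_l$ for $l\ne i$. Put
$$U_i=\{c:\nu_i(y_i(c))\ge D_i\},\qquad U_i^-=\{c:\nu_i(y_i(c))\ge D_i-1\}.$$
By \eqref{degree}, $U_i$ has index $\ell$ in $U_i^-$, and
\begin{equation}\label{LD}
L_D=\pi^eA\oplus y_1(U_1)\oplus\dots\oplus y_k(U_k).
\end{equation}
Choose a $\GF(\ell)$-complement $W_i$ of $U_i$ in $F$, and a nonzero $c_i\in W_i\cap U_i^-$. Then $y_i(c_i)$ generates $L_{D-\epsilon_i}$ modulo $L_D$. Since $D$ is the profile of $\omega$, it follows that $\chi_\omega(y_i(c_i))\ne1$.

For $f\in B'$, let $f^*$ be the coefficient of $u^{-1}$ in its component at $\infty$. Define $S=\pi^e\bigoplus_jS_jv_j$, where
\begin{align*}
S_i&=\{f\in B':f(\infty)=0,\ f^*\in W_i\}&&(1\le i\le k),\\
S_{(\sigma,c)}&=\{f\in B':f(\sigma)=cf(\infty)\},\\
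S_j&=\{f\in B':f(\infty)=0\}&&(j\notin J).
\end{align*}
By \eqref{pf} in the variable $u$, and because $c\ne1$, the last two kinds of subgroup are complements of $A'$ in $K'$. Similarly, $S_i$ is a complement of $A'+U_i/(u-z_i)$. So \eqref{LD} gives $K=S\oplus L_D$.

By \eqref{cartier} and (a), for $f\in S_j$ we have
\begin{equation}\label{values}
\chi_\omega(\pi^efv_j)=
\begin{cases}
\psi(-f^*)&\text{if }1\le j\le k,\\
\psi((c-1)f(\infty))&\text{if }j=(\sigma,c),\\
1&\text{if }j\notin J.
\end{cases}
\end{equation}
Each $\gamma\in G_P$ lies in $B'$ and takes the value $1$ throughout $\Sigma$. Multiplication by $\gamma$ therefore preserves each $S_j$ and the values in \eqref{values}. Thus $\gamma S=S$ and $G_P\,\omega\subseteq\omega+S^\perp$.

\smallskip
\emph{Step 3: the other words.} Let $\omega'\in\omega+S^\perp$ be a word with profile $d$, where $|d|\le|D|$. As $\chi_{\omega'}$ is trivial on $L_d$ and agrees with $\chi_\omega$ on $S$,
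\begin{equation}\label{test}
\chi_\omega(y)=1\quad\text{for all }y\in S\cap L_d.
\end{equation}
Write $d=D+rP\delta+\theta$, with $\delta\in\Z^k$ and $-r\eta<\theta_l\le r(P-\eta)$ for all $l$. From $k\eta<P$ we get $|\delta|\le0$. We shall use the inequality
\begin{equation}\label{deep}
r(e_l+P\delta_l+P-\eta)\ge d_l\qquad(1\le l\le k).
\end{equation}
We also use the following consequence of \eqref{values}: if $|\delta'|=0$, then $y=\pi^{P\delta'}y_i(c_i)$ lies in $S$, and $\chi_\omega(y)=\chi_\omega(y_i(c_i))\ne1$.

Suppose first that $|\delta|<0$. Take such a $y$ with $i=1$ and $\delta'=\delta-|\delta|\epsilon_1$. Its order at $z_1$ is at least $e_1+P\delta_1+P-1$, and its order at $z_l$, $l\ne1$, is at least $e_l+P\delta_l+P-\eta$. By \eqref{deep} it lies in $L_d$, contrary to \eqref{test}. Hence $|\delta|=0$ and $|\theta|\le0$.

Suppose next that $\delta\notin(Q-1)\Z^k$. By Lemma~\ref{weil}, $c=\pi^\delta(\sigma)\ne1$ for some finite $\sigma\in\Sigma$. The function $\pi^{P\delta}\in B'$ takes the values $c$ at $\sigma$ and $1$ at $\infty$. So, for each $c'\in F$, the element $y=c'\pi^{e+P\delta}v_{(\sigma,c)}$ lies in $S$. It lies in $L_d$ by (b) and \eqref{deep}. But $\chi_\omega(y)=\psi((c-1)c')\ne1$ for suitable $c'$, contrary to \eqref{test}. Hence $\gamma=\pi^{P\delta}$ belongs to $G_P$.

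Suppose finally that $\theta\ne0$, so that $\theta_i<0$ for some $i$. Take $y=\gamma y_i(c_i)$. As $\gamma$ has leading coefficient $1$ at $z_i$, we have $\nu_i(y)\ge D_i-1+rP\delta_i\ge d_i$. The other coordinates are covered by \eqref{deep}, and again \eqref{test} is contradicted.

Therefore $L_d=\gamma L_D$ and $K=S\oplus L_d$. The characters of $\omega'$ and $\gamma^{-1}\omega$ agree on $S$ and are both trivial on $L_d$. So $\omega'=\gamma^{-1}\omega$.
\end{proof}

We now remove unwanted Fourier coefficients in order of weight, in the spirit of Smolyak's formula \cite{Smolyak}.

\begin{prop}\label{tile}
There is a locally constant function $g:K\to\Z$ of compact support such that $\sum_{f\in L_D}g(y+f)=1$ for all $y\in K$ and all $D$ with $|D|=0$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive complex $\ell$th root of unity. It suffices to find such a function with values in $\Z[\zeta]$, since there is an additive map $\Z[\zeta]\to\Z$ fixing $1$. Put $\hat g(\omega)=\int g\overline{\chi_\omega}$. For $|D|=0$, Poisson summation gives
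\begin{equation}\label{poisson}
\sum_{f\in L_D}g(y+f)=\sum_{\omega\in L_D^\perp}\hat g(\omega)\chi_\omega(y).
\end{equation}
So we want $\hat g(0)=1$, and $\hat g=0$ on all words of weight at most $0$.

Start with the indicator function of the second summand in \eqref{pf}. Then $\hat g$ is integer-valued, locally constant and compactly supported, with $\hat g(0)=1$. By \eqref{degree}, the weights of words in a compact set are bounded below. It is thus enough to give a step which keeps these properties and, if $\hat g$ vanishes on the words of weight less than $w\le0$, makes it vanish on those of weight $w$ as well.

Choose $n\ge 1$ so that $\hat g$ is supported on $B_{-n}$ and constant on cosets of $B_n$. Consider the words $\omega=\pi^{-e}h$ of weight $w$ in $B_{-n}$. They have $|e|<k$ by \eqref{degree}. So $z(\omega)$ and all the $\ord_\sigma(\omega)$ are bounded, and the divisor of $\omega$ away from the $z_i$ has only finitely many possibilities. Take a power $P\ge2n$ of $Q$ large enough for Lemma~\ref{isolate} to apply to all these words. They fall into finitely many $G_P$-orbits. Since $G_P\subseteq1+B_P$, the function $\hat g$ is constant on each orbit.

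For each orbit, choose a representative $\omega$ and a subgroup $S$ as in Lemma~\ref{isolate}. The measure of $S$ is $\ell^w$. Hence $\ell^{-w}\chi_\omega1_S$ takes values in $\Z[\zeta]$, and its Fourier transform is the indicator function of $\omega+S^\perp$. Subtract $\hat g(\omega)$ times this function from $g$. This makes $\hat g$ zero on the orbit, and changes it at no other word of weight at most $w$. The value $\hat g(0)$ is also unchanged, because $\chi_\omega$ is nontrivial on $K=S\oplus L_{D(\omega)}$ and hence on $S$.
\end{proof}

\begin{thm}\label{templates}
For every $k\ge2$, there is a template in every base.
\end{thm}

\begin{proof}
Base $1$ is trivial, so by taking products we may assume that the base is the prime $\ell$. Let $g$ be as in Proposition~\ref{tile}. Choose $n\ge k$ so that $g$ is supported on $B_{-n}$ and constant on cosets of $B_n$. Regard $g$ as a function on the finite group $X=B_{-n}/B_n$, and let $\kappa$ be the measure of $B_{-n}$.

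Let $|D|=0$. We have $B_{-n}^\perp\subseteq B_n$, and by \eqref{degree} every word in $B_n$ has positive weight. Applying \eqref{poisson} to the indicator function of $B_{-n}$ shows that each coset of $L_D$ meets $B_{-n}$ in exactly $\kappa$ elements. Also $L_D\cap B_n=0$, since a nonzero member would have more zeros than poles. So these intersections map bijectively onto the cosets of the image $Z_D$ of $L_D\cap B_{-n}$ in $X$. The cosets of $Z_D$ therefore form a partition satisfying (T1).

Take a power $P\ge2n$ of $Q$, and put $N=r(Q-1)P$. The group $G_P$ preserves $B_{-n}$ and acts trivially on $X$. By \eqref{shift}, $Z_D$ depends only on $D$ modulo $N$. This defines the partitions $\cP_\tau$.

For (T2), let $m$ be a positive multiple of $N$ and put $f_0=(x-z_1)^{m/r}$. The rows are the finitely many $f\in A$ with $f/f_0\in B_{-n}$. The $i$th string of $f$ consists of its first $m$ digits at $z_i$, and $\beta(f)=f/f_0+B_n$. A box of shape $d$ is the set of rows in a coset of $L_d$ in $A$. By \eqref{shift}, division by $f_0$ turns that coset into a coset of $L_D$, where $D=d-m\epsilon_1$. Here $|D|=0$ and $D\equiv d\pmod N$, so $\beta$ maps the box bijectively onto a part of $\cP_{d\bmod N}$.
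\end{proof}

\section{Sequences in Composite Bases}

All the ingredients for the main result are now in place.

\begin{thm}\label{main}
For every positive integer $s$, there are integers $M$ and $b_0$ such that:
\begin{enumerate}
\item[(i)] a $(0,s)$-sequence exists in every base divisible by the $M$th power of a prime;
\item[(ii)] a $(1,s)$-sequence exists in every base $b\ge b_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=s+1$. Write $b=ac$, where $a$ is the product of those exact prime power divisors of $b$ which are less than $k$. Only finitely many values of $a$ can occur. Theorem~\ref{templates} gives a template for each of them, and we may take a common $N$. By Lemma~\ref{reorganize}, there is a $b_0$, depending only on $s$, such that $N$-resolvable arrays exist in each of these bases $a$, for every index $\lambda\ge b_0$ and every depth divisible by $N$.

For (ii), take $\lambda=b$ and form the direct product with an array of index one in base $c$. The result has index $b$ in base $b$, and Lemma~\ref{limit} applies with $t=1$.

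For (i), choose $j$ with $2^j>\max\{b_0,kN\}$, and put $M=jN^k+k$. Suppose $p^M$ divides $b$, and let $q=p^j$. Then $c=q^{N^k}c'$, where every exact prime power divisor of $c'$ is at least $k$. Take $\lambda=q$ and apply Construction~\ref{product}. This gives index one in base $aq^{N^k}$ at every depth divisible by $N$. Form the direct product with an array of index one in base $c'$, and apply Lemma~\ref{limit} with $t=0$.
\end{proof}

Choosing the prime in (i) coprime to a given modulus yields the following.

\begin{cor}
For every $s$, each infinite arithmetic progression of positive integers contains a set of bases, of positive density, which admit a $(0,s)$-sequence.
\end{cor}

\begin{ex}
Take $s=3$ and $a=2$, so that $k=4$. There is no binary array of index one and depth two, as this would give two orthogonal latin squares of order $2$. Nevertheless, the field $\GF(64)$ provides a template in base $2$. For large $j$, it can be reorganized into $N$-resolvable binary arrays of index $3^j$ and unbounded depth. Construction~\ref{product} turns these into arrays of index one in the single base $2\cdot3^{jN^4}$. So this base has a $(0,3)$-sequence, whereas Theorem~\ref{classical} gives only $s\le2$.
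\end{ex}

We have not estimated $M$ or $b_0$. The period grows at each step in the proof of Proposition~\ref{tile}, so the values obtained are far too large for numerical integration.

Theorem~\ref{main} determines $t_b(s)$ to within one for all large $b$, but we do not know whether $t_b(s)=0$ for all large $b$. Construction~\ref{product} needs many copies of a single field, and so bases $2p$ with $p$ prime appear to require another idea.

\end{document}
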